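\documentclass[12pt]{article}
\usepackage[top=1in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Tw}{T_{\mathrm{w}}}

\title{Incentivizing Exploration with Returning Agents:\\ Logarithmically Many Users are Necessary and Sufficient}
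\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Incentivized exploration asks for bandit algorithms whose recommendations are followed by self-interested users. The standard theory needs a new user in each of $T$ rounds. We allow users to come back, remember all they have seen, and plan ahead with a fixed discount factor. For the combinatorial semibandit with Gaussian noise and a smooth, possibly correlated prior under which every atom can be explored, we show that $O(\log T)$ users suffice for exact incentive compatibility with Bayesian regret $O(\log^2 T)$. No payments are used. Both orders are optimal: already with a single unknown arm, every mechanism with $n$ users has regret $\Omega(\log^2T+Te^{-O(n)})$. The constants in the upper bound are polynomial in the number of atoms, the users' patience, and the sample complexity of initial exploration with one-time users.
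\end{abstract}

\section{Introduction}

\subsection{Problem Formulation and Results}

In \textbf{incentivized exploration} \cite{KMP14,CH18,MSS20}, a planner faces a bandit problem but cannot play actions itself. It recommends them to agents who share its prior. The recommendations must be \emph{Bayesian incentive compatible} (BIC), meaning that an agent who conditions on her recommendation has no action with higher expected reward. A quantitative theory is now available for independent arms \cite{SS23}, combinatorial actions \cite{HNSW22,Sel23} and linear contexts \cite{Sel23,SchS25}. Its message is that the main cost of incentives is an initial phase of data collection, after which Thompson sampling can take over.

These results assume that no agent is ever seen twice, as \cite{Sel23} points out explicitly. The users of a navigation app or a restaurant guide do return, and this attacks the information asymmetry on which the theory rests. A returning agent knows the rewards she collected, and her earlier recommendations tell her what the planner knew. Having found an action poor, she will not be talked into it again. She may also deviate today in order to learn something useful for tomorrow. Writing $\theta(A)$ for the mean reward of action $A$, we therefore ask for the following.

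\begin{definition}\label{def:dbic}
Fix a public arrival sequence $i_1,\dots,i_T$, in which agents may repeat, and a discount factor $\beta_i\in[0,1]$ for each agent. At time $t$ the planner privately recommends an action to $i_t$. Both observe the action $A^{(t)}$ that she plays and its feedback. An agent who disobeys gets no further recommendations.

The algorithm is \textbf{dynamically BIC} if the following holds almost surely at every visit of every agent $i$ who has obeyed so far, when all other agents obey. Given everything she has seen, including the present recommendation, obeying from now on maximizes the conditional expectation of
\begin{equation}\label{eq:payoff}
\sum_{u\ge0}\beta_i^u\,\theta(A^{(t_u)})
\end{equation}
among all her strategies. Here $t_0<t_1<\cdots$ are her present and future visits.
\end{definition}

If all agents are distinct, this is the usual BIC condition. At the other extreme, a single agent knows everything the planner does, and if she discounts the future she may settle on a bad action forever \cite{Rot74}. We determine how large the population must be for exploration to succeed. Call the arrival sequence \textbf{$n$-spaced} if any two visits of the same agent are at least $n$ steps apart. The basic example is $n$ agents taking turns.

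Our main result, Theorem~\ref{thm:main}, concerns the combinatorial semibandit with $d$ atoms and an arbitrary family of actions. This includes the multi-armed bandit. The prior must be smooth but may be correlated. Suppose that with one-time agents, some BIC algorithm samples every atom within $\tau$ steps, and let $H=1/(1-\max_i\beta_i)$. Suppressing dependence on the smoothness and scale of the prior, we show that
\[
n\ge \tau\cdot\mathrm{poly}(d,H)\log T
\quad\Longrightarrow\quad
\Reg_T\le \mathrm{poly}(d,H)\,\big(\tau\log T+\log^2T\big)
\]
for a dynamically BIC algorithm. Thus the $T$ distinct agents of the standard model can be replaced by $O(\log T)$ agents, each of whom acts about $T/\log T$ times. Initial data collection remains the bottleneck, and any bound on $\tau$ carries over to returning agents. The order $\log^2T$ is the best possible for smooth priors even without incentives \cite{Lai87}.

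The underlying mechanism is more robust than Definition~\ref{def:dbic} requires. After a short warm-up it only discloses data. In that form it needs no threats and no knowledge of the individual discount factors, and the regret bound holds in \emph{every} equilibrium in which the warm-up is obeyed (Theorem~\ref{thm:robust}).

Theorem~\ref{thm:lower} shows that the population cannot be made smaller. It gives an instance with $d=\tau=1$ in which any mechanism with $n$ agents has regret $\Omega\big(T(2H)^{-O(n)}\big)$. For fixed discounting there is thus a transition at $n=\Theta(\log T)$, from regret $T^{0.99}$ to regret $\log^2T$.

The idea is to give each agent a private \emph{file} of honest but noisy data. Given the planner's data, different files are independent, and each is much less precise about one atom than about the others. If atom $j$ is nearly optimal, a fixed fraction of the agents who are imprecise about $j$ overestimate it and choose it of their own accord. Among $n$ agents this fails with probability $e^{-\Omega(n)}$.

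Three points need care. First, files are made from rewards collected by strategic readers of other files, yet they must have an explicit likelihood. We use two teams which supply each other, and we let an agent's own data decide when her file stops tracking an atom. Second, a file may need data on an atom long after agents stop playing it. We reuse one pool of samples through independent Brownian bridges. Third, the planner might run out of data, and the fact that it has not is itself informative. We show that this effect multiplies the failure probability by only a $T$-independent factor in each of $O(\log T)$ epochs.

Our results have limits. We use Gaussian noise where \cite{HNSW22,Sel23} use Bernoulli rewards, and our smoothness condition excludes Gaussian and compactly supported priors. The polynomials have large degree, and their dependence on $H$ leaves undiscounted agents uncovered. The linear bandit with returning agents remains open.

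\subsection{Other Relevant Work}

The closest model is that of \cite{BSM26}. There, persistent strategic agents would like to free-ride, and collaboration is sustained as a Nash equilibrium with information sharing as the only incentive. Our Theorem~\ref{thm:main} likewise uses access to information as leverage. Our concern is agents who, left alone, would stop exploring altogether, and we are not aware of an earlier population threshold for them. Long-lived agents are steered by payments in \cite{SXXS21}. Free-riding among them is a classical topic in strategic experimentation \cite{BH99,HKR22}. One-time agents with side information are studied in \cite{BST18,CCS26}.

The closest technique is that of \cite{IMSW20}, who showed that disclosing different parts of the history to different agents produces exploration through random fluctuations. Their agents are myopic frequentists who act once, and their bounds treat the number of arms as a constant. Our population can also be viewed as the ensemble in ensemble sampling \cite{LV17}, except that each member's perturbed estimate must be a genuine posterior. We also use successive elimination \cite{EMM06}, and Proposition~\ref{prop:tau} uses the hidden exploration of \cite{MSS20}.

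\section{Preliminaries}\label{sec:prelim}

The action set $\cA$ is a family of subsets of $[d]$, and every \emph{atom} $j\in[d]$ lies in some action. The unknown vector $\theta\in\R^d$ is drawn from a prior $\mu$. Playing $A$ reveals an independent $\cN(\theta_j,1)$ sample for each $j\in A$, and the agent earns their sum. For $y\in\R^d$ write $y(A)=\sum_{j\in A}y_j$. The gaps of actions and atoms, and the Bayesian regret, are
\[
\Delta(A)=\max_{A'\in\cA}\theta(A')-\theta(A),\qquad
\Delta_j=\min_{A\ni j}\Delta(A),\qquad
\Reg_T=\E\sum_{t=1}^T\Delta(A^{(t)}).
\]
Note that $0\le\Delta(A)\le\|\theta\|_1$. We take $T\ge2$ and assume the following, for parameters $\Lambda,R,H,\tau\ge1$.
\begin{enumerate}
\item $\mu$ has density $e^{-V}$ with $|V(x)-V(y)|\le\Lambda\|x-y\|_1$, and $\E\|\theta\|_1^2\le R^2$.
\item Every agent satisfies $\sum_{u=0}^{T-1}\beta_i^u\le H$.
\item With one-time agents, some BIC algorithm almost surely samples every atom within $\tau$ steps.
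\end{enumerate}
The first condition holds for logistic and Laplace priors. It also holds for any square-integrable prior after independent Laplace noise of scale $1/\Lambda$ is added to each coordinate. For instance, one may take $\theta_j$ to be a linear function of a context vector plus a small residual.

The third condition is the initial exploration problem of \cite{SS23,HNSW22,Sel23}. If all actions have the same prior mean reward, then $\tau\le d$, since any fixed sequence of actions is BIC. The following gives another sufficient condition and is proved in the Appendix.

\begin{proposition}\label{prop:tau}
Suppose $\mu$ is a product measure satisfying condition 1, and no action contains another. Then condition 3 holds for some finite $\tau=\tau(\cA,\mu)$.
\end{proposition}

\subsection{Rational Agents}

Consider any mechanism, with arbitrary messages, and any strategies for the agents. Let $\cH_t$ denote what agent $i_t$ knows when she acts. It includes her private randomization, so $A^{(t)}$ is $\cH_t$-measurable.

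\begin{definition}
The visit at time $t$ is \textbf{$H$-rational} if almost surely
\begin{equation}\label{eq:rational}
\E[\Delta(A^{(t)})\mid\cH_t]\le H\min_{A\in\cA}\E[\Delta(A)\mid\cH_t].
\end{equation}
\end{definition}

An agent who maximizes the conditional expectation of \eqref{eq:payoff} is $H$-rational. Indeed, she minimizes that of $\sum_u\beta_i^u\Delta(A^{(t_u)})$. This sum is at least its first term, and playing a fixed action $A$ forever makes it at most $H\Delta(A)$. Hence \eqref{eq:rational} holds in every equilibrium and under every dynamically BIC algorithm.

\subsection{Three Estimates}

The next three lemmas are elementary and are proved in the Appendix. The first compares a posterior to a Gaussian.

\begin{lemma}\label{lem:posterior}
Let $\gamma=\bigotimes_j\cN(\hat y_j,1/n_j)$ with all $n_j\ge(2d\Lambda)^2$, and let $\nu$ be the probability measure proportional to $e^{-V}\gamma$. Then $\int f\,d\nu\le3\|f\|_{L^2(\gamma)}$ for all $f\ge0$.
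\end{lemma}

The second says that under a smooth prior, regret is quadratic in the estimation error.

\begin{lemma}\label{lem:quadratic}
If $Z\in\R^d$ is independent of $\theta$ and $\tilde A$ maximizes $(\theta+Z)(A)$, then $\E\Delta(\tilde A)\le\Lambda\,\E\|Z\|_1^2$.
\end{lemma}

The third concerns \textbf{elimination} with widths $w_0>w_1>\cdots$. Start from $\cA_{-1}=\cA$. At level $k$, \emph{request} an estimate $y^k_j$ for each atom $j\in\bigcup\cA_{k-1}$, and set
\[
\cA_k=\Big\{A\in\cA_{k-1}:\ y^k(A)\ge\max_{A'\in\cA_{k-1}}y^k(A')-w_k\Big\}.
\]
Atoms in $\bigcup\cA_k$ \emph{survive} level $k$. The other atoms of $\bigcup\cA_{k-1}$ are \emph{dropped} at level $k$.

\begin{lemma}\label{lem:elim}
Suppose all requested estimates satisfy $|y^k_j-\theta_j|\le w_k/(4d)$. Then every action removed at level $k$ has $\Delta(A)>w_k/2$. Atoms dropped at level $k$ have $\Delta_j>w_k/2$, and atoms surviving it have $\Delta_j\le3w_k/2$.
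\end{lemma}

We also use two Gaussian bounds. If $\Xi$ is a random walk with $\cN(0,1)$ steps, the martingales $\exp(\pm2x\Xi(u)-2x^2u)$ give
\begin{equation}\label{eq:crossing}
\P\Big[\sup_{u\ge0}\frac{|\Xi(u)|}{N+u}>x\Big]\le2e^{-2x^2N},\qquad x,N>0.
\end{equation}
For $z\sim\cN(0,1)$ and $x\ge0$, shifting the density gives
\begin{equation}\label{eq:tail}
\big\|(|z|-x)_+\big\|_{L^2}\le e^{-x^2/4}.
\end{equation}

\section{Exploration with Returning Agents}\label{sec:main}

\subsection{Algorithm~\ref{alg:files}}

Let $C_1$ be the absolute constant in \eqref{eq:lucky-prob} below, taken to be an integer, and let $C_2$ be a sufficiently large absolute constant. Set
\[
Q=\lceil200\,dH\Lambda\rceil,\qquad
L=\lceil C_2\log Q\,\log(RT)\rceil,\qquad
N_k=4^kQ^2,\qquad
\sigma_k=N_k^{-1/2}.
\]
Let $s$ be the least integer with $2^s\ge6Q^2\sqrt L$. The pool sizes, epoch lengths and warm-up length are
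\[
M_k=2Q^54^sN_k,\qquad T_k=Q^{C_1+12}LN_k,\qquad \Tw=4\tau M_0.
\]
Note that
\begin{equation}\label{eq:M}
Q^4LN_k\le M_k\le288\,Q^9LN_k.
\end{equation}
Throughout this section the arrival sequence is $n$-spaced with
\begin{equation}\label{eq:n}
n\ge\max\big(8\Tw,\ 2Q^{C_1+12}L\big).
\end{equation}
The agents who act in the first $\Tw$ steps are therefore distinct. We call them \emph{founders}, and we call all other agents \emph{regular}.

\paragraph{Types and pools.}
Each agent $i$ is assigned, and told, an independent uniformly random \emph{type} $(c,j)\in\{1,2\}\times[d]$. Here $c$ is her \emph{team} and $j$ is her \emph{slow atom}. Set $b_{ij}=1$ for the slow atom and $b_{ij'}=Q^5$ for all $j'\ne j$.

A \emph{pool} of level $k$ consists of $M_k$ samples of one atom. For each team, level and atom there may be two pools, called the \emph{guide} and the \emph{supply}. The planner runs one elimination per team, with widths $\sigma_k$, using the means of that team's guides as estimates. Let $\kappa^c_j\le\infty$ be the level at which this elimination drops atom $j$ for team $c$. Pools for $(c,j)$ are \emph{required} at all levels $k\le\kappa^c_j$.

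\paragraph{Readings.}
Given a supply of size $M$ and sum $S$, the planner draws for each agent of that team an independent Brownian bridge $B$ on $[0,M]$, and forms the path
\begin{equation}\label{eq:path}
Y(u)=uS/M+B(u),\qquad 0\le u\le M.
\end{equation}
A \emph{reading} of size $v$ is the next unused increment of length $v$ of her path.

Agent $i$'s level-$k$ reading of atom $j$ has size $b_{ij}(N_k-N_{k-1})$, where $N_{-1}=0$. It is taken from her team's supply of level $\min(k,\kappa^c_j)$ if $k\le\kappa^c_j+s$, and is \emph{missing} otherwise. By the choice of $M_k$, at most half of any path is used. Let $y^k_{ij}$ be the sum of her readings of atom $j$ up to level $k$, divided by their total size $b_{ij}N_k$.

For each agent the planner runs a separate elimination, with widths $Q^2\sqrt L\,\sigma_k$ and estimates $y^k_{ij}$. Her \emph{file} consists of the readings that this elimination has requested so far.

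\begin{algorithm}[Private files]\label{alg:files}
\leavevmode
\begin{enumerate}
\item \textbf{Warm-up.} Run the $\tau$-step BIC algorithm $4M_0$ times, independently. Use the first sample of each atom in each run to fill the level-$0$ guides and supplies of both teams. Show each founder the whole warm-up transcript at her second visit.
\item For $k=0,1,2,\dots$, run \textbf{epoch} $k$, which lasts $T_k$ steps.
\begin{enumerate}
\item If a required pool of level $k$ is incomplete, or some agent's elimination requests a missing reading at level $k$, then \textbf{halt}. All later visitors are told of the halt and get no new readings.
\item Otherwise, carry out level $k$ of all eliminations.
\item Show each visiting agent her file, and let her choose an action.
\item For each team $c$ and atom $j$, take the samples of $j$ obtained in this epoch by regular agents of the \emph{other} team. The first $M_{k+1}$ form the level-$(k+1)$ guide of $(c,j)$, and the next $M_{k+1}$ form its supply.
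\end{enumerate}
\end{enumerate}
\end{algorithm}

We may assume $T>\Tw$, since otherwise the regret bounds below are trivial. Let $K$ be the last epoch, which may be cut short. Then $K\le\log_4T$ and $\sigma_K\ge1/(Q\sqrt T)$. We fix $C_2$ so large that, with $\delta=QT^2e^{-L/2}$,
\begin{equation}\label{eq:L}
Q^{(C_1+2)K}\,\delta\le(HRT)^{-2}
\qquad\text{and}\qquad
e^{-L/4}\le\sigma_K/Q^2.
\end{equation}

The spacing condition \eqref{eq:n} has two consequences. Epoch $k$ ends at time $\Tw+t$ for some $t\le4T_k/3$. So first,
\begin{equation}\label{eq:visits}
\text{each agent makes at most $1+\tfrac18+\tfrac23N_k\le N_k$ visits up to the end of epoch $k$.}
\end{equation}
Second, founders make at most $\Tw\lfloor(\Tw+t)/n\rfloor$ return visits by then. This number is zero unless $t\ge7\Tw$, in which case it is at most $t/7$. Hence
\begin{equation}\label{eq:share}
\text{regular agents make at least $T_k/2$ of the visits in each complete epoch $k$.}
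\end{equation}

\subsection{The Ideal Process}

Fix the agents' strategies, with the founders obeying during the warm-up. We couple the real process to an \emph{ideal} one which never halts. In the ideal process, incomplete pools are padded with spare $\cN(\theta_j,1)$ samples, and each missing reading of size $v$ is replaced by a spare $\cN(v\theta_j,v)$ variable. Readings, and hence the estimates $y^k_{ij}$, are defined for all atoms and levels, though only the requested ones are shown. Each agent uses the decision rule that she uses when no halt has been announced.

Let $\cF_t$ be the information of agent $i_t$ in the ideal process. Let $\cS_k$ be the event that the halting condition is not met in any of the epochs $0,\dots,k$, and set $q_k=\P[\cS_k^c]$. On $\cS_k$ the two processes agree through epoch $k$. So on this event, an agent's real posterior at a time $t$ in epoch $k$ is the law of $\theta$ given $\cF_t$ \emph{and} $\cS_k$.

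We generate noise by giving each agent $i$ a \emph{tape} of i.i.d.\ $\cN(0,1)$ variables for each atom $j$. The noise in her $u$-th sample of $j$ is its $u$-th entry. Write $\Xi_{ij}(u)$ for the partial sums.

\begin{lemma}\label{lem:law}
The following hold in the ideal process, conditionally on $\theta$ and the types.
\begin{enumerate}
\item[(a)] The entries of team $c$'s pools are independent, and those for atom $j$ have law $\cN(\theta_j,1)$. They are jointly independent of all bridges and spare readings, and of the tapes and private randomization of the regular agents in team $c$.
\item[(b)] The readings of any one agent are independent, and a reading of atom $j$ of size $v$ has law $\cN(v\theta_j,v)$. For a regular agent, they are independent of her tapes and private randomization.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), condition on all sources of randomness except the tapes of the founders, the tapes of the other team, and the spare samples for team $c$'s pools. The process reveals these remaining Gaussian variables one at a time. Whether a variable enters a pool of team $c$, and in which position $e$, is decided before it is revealed. Each position is filled exactly once. Let $\xi_e$ be the noise in position $e$. For real numbers $\lambda_e$, the product of $\exp(\sqrt{-1}\,\lambda_e\xi_e+\lambda_e^2/2)$ over the positions filled so far is then a martingale. So the $\xi_e$ are i.i.d.\ standard Gaussian under the conditioning.

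For (b), condition also on the guides of the agent's team. They determine which increments of which paths she reads. By (a) we have $S\sim\cN(M\theta_j,M)$ in \eqref{eq:path}, so her paths are independent Brownian motions with drifts $\theta_j$. Her readings are disjoint increments of these paths, or spare variables.
\end{proof}

Consider a regular agent $i$ at a time $t$ in epoch $k$. Let $k(j)\le k$ be the last level at which her file has a reading of atom $j$, and let $u_j$ be the number of times she has sampled $j$ herself. Let $\hat y_j$ be the average of all this data. Thus, with $n_j=b_{ij}N_{k(j)}+u_j$,
\begin{equation}\label{eq:yhat}
\hat y_j-\theta_j=\frac{b_{ij}N_{k(j)}\,\big(y^{k(j)}_{ij}-\theta_j\big)+\Xi_{ij}(u_j)}{n_j}.
\end{equation}
Which data she sees next depends only on what she has already seen. By Lemma~\ref{lem:law}(b), her likelihood is therefore proportional to $\prod_j\exp(-n_j(\theta_j-\hat y_j)^2/2)$. So the law of $\theta$ given $\cF_t$ is the measure $\nu$ of Lemma~\ref{lem:posterior}. That lemma applies because $n_j\ge Q^2$.

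Call the visit \textbf{suspicious} if $\P[\cS_k\mid\cF_t]<1/2$. At any other visit, the real posterior on $\cS_k$ is at most $2\nu$. Hence it satisfies
\begin{equation}\label{eq:posterior}
\E[f(\theta)\mid\cF_t,\cS_k]\le6\|f\|_{L^2(\gamma)}\qquad\text{simultaneously for all }f\ge0.
\end{equation}

\subsection{Lucky Agents Explore}

Decompose $y^k_{ij}-\theta_j=e^k_{ij}+g^k_{ij}$. Here $e^k_{ij}$ comes from the errors $S/M-\theta_j$ of the supplies, and $g^k_{ij}$ comes from the bridges and the noise in spare readings. Also let
\[
\zeta^k_{ij}=\sup_{u\ge0}\frac{|\Xi_{ij}(u)|}{b_{ij}N_k+u},\qquad a=2\sqrt{\log Q}.
\]
A regular agent $i$ with slow atom $j$ is \textbf{lucky} at level $k$ if
\[
g^k_{ij}\ge(2a+13)\sigma_k,\qquad \zeta^k_{ij}\le\sigma_k,\qquad
\max\big(|g^k_{ij'}|,\zeta^k_{ij'}\big)\le\sigma_k/Q^2\ \ \text{for all }j'\ne j.
\]

Condition on $\theta$, the types, and the pools of team $c$. By Lemma~\ref{lem:law}(a), the variables $g^k_{ij}$ and $\zeta^k_{ij}$ for regular agents $i$ of that team are all independent. Since at most half of any bridge is used, $g^k_{ij}$ is a centered Gaussian with variance between $\sigma_k^2/(2b_{ij})$ and $\sigma_k^2/b_{ij}$. By \eqref{eq:crossing}, the conditions for $j'\neq j$ fail with total probability at most $4de^{-Q/2}\le1/2$, and the condition on $\zeta^k_{ij}$ fails with probability at most $2e^{-2}$. These agents are thus lucky independently, each with probability at least
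\begin{equation}\label{eq:lucky-prob}
\tfrac12(1-2e^{-2})\,\P\big[\cN(0,1)\ge\sqrt2\,(2a+13)\big]\ \ge\ Q^{-C_1}=:p
\end{equation}
for an absolute constant $C_1$.

Let $\cG$ be the event that the following three statements hold in the ideal process.
\begin{enumerate}
\item[(G1)] For $k\le K$, every level-$k$ pool of every atom $j$ has mean within $\sigma_k/Q^2$ of $\theta_j$.
\item[(G2)] For all $i$, $j$ and $k\le K$, both $|y^k_{ij}-\theta_j|$ and $\zeta^k_{ij}$ are at most $\sqrt L\,\sigma_k$.
\item[(G3)] For $k<K$ and each type, regular agents of that type who are lucky at level $k$ make at least $pT_k/(16d)$ visits in epoch $k$.
\end{enumerate}
On $\cG$, the hypothesis of Lemma~\ref{lem:elim} holds for the teams' eliminations by (G1), and for the agents' eliminations by (G2).

\begin{lemma}\label{lem:good}
We have $\P[\cG^c]\le\delta$. On $\cG$, no missing reading is requested, and
\begin{equation}\label{eq:bias}
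|e^k_{ij}|\le2(\sigma_k+\Delta_j)/Q^2\qquad\text{for all }i,\ j\text{ and }k\le K.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:law}, \eqref{eq:M} and \eqref{eq:crossing}, each inequality in (G1) and (G2) fails with probability at most $2e^{-L/2}$.

For (G3), weight each regular agent by her number of visits in epoch $k$. The weights are at most $N_k$ by \eqref{eq:visits}, and they sum to at least $T_k/2$ by \eqref{eq:share}. By the multiplicative Chernoff bound, a given type receives weight at least $T_k/(8d)$, except with probability $\exp(-T_k/(32dN_k))\le e^{-L}$. Given this, its lucky agents have weight at least $pT_k/(16d)$, except with probability $\exp(-pT_k/(64dN_k))\le e^{-L}$. A union bound gives $\P[\cG^c]\le16\,dT(K+1)e^{-L/2}\le\delta$.

Now work on $\cG$, fix an agent of team $c$, and write $\kappa=\kappa^c_j$. If $\kappa<k$, then $\Delta_j>\sigma_\kappa/2$ by Lemma~\ref{lem:elim}. If in addition she requests atom $j$ at level $k$, the same lemma gives $\Delta_j\le3Q^2\sqrt L\,\sigma_k$. Together these imply $2^{k-\kappa}<6Q^2\sqrt L\le2^s$. So the reading is not missing.

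Finally, let $k^*=\min(k,\kappa)$. A supply of level $k'<k^*$ has weight at most $4^{k'-k}$ in $y^k_{ij}$, and the supply of level $k^*$ has weight at most $1$. By (G1),
\[
Q^2|e^k_{ij}|\le\sum_{k'<k}4^{k'-k}\sigma_{k'}+\sigma_{k^*}\le\sigma_k+\max(\sigma_k,2\Delta_j).
\]
This proves \eqref{eq:bias}.
\end{proof}

The next lemma is the main step. A lucky agent is so confident about her slow atom that leaving it out once would cost more than anything she could gain later.

\begin{lemma}\label{lem:explore}
Consider an $H$-rational visit at time $t$ in epoch $k$, by a regular agent with slow atom $j$. Almost surely on $\cS_k\cap\cG$, if the agent is lucky at level $k$, the visit is not suspicious, and $\Delta_j\le2\sigma_k$, then $j\in A^{(t)}$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k$. We treat the realized $\theta$ and its gaps as fixed, and write $\theta'=\theta+\eps$ for the variable over which the agent's posterior is integrated. Let $\Delta'(A)$ be the gap of $A$ under $\theta'$. Fix $A^\circ\ni j$ with $\Delta(A^\circ)=\Delta_j$, and define
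\[
\cE=\sum_{j'\ne j}\Big(|\eps_{j'}|-\frac{\Delta_{j'}}{Q}\Big)_+,\qquad
\Phi=\frac{4d\sigma}{Q}+2\cE+(5\sigma-\eps_j)_+.
\]

Since $\Delta_{j'}\le\Delta(A)$ for $j'\in A$, we have $|\eps(A\setminus\{j\})|\le\frac dQ\Delta(A)+\cE$ for every action $A$. Hence
\[
\theta'(A)-\theta'(A^\circ)\le\Delta_j-\Delta(A)+\frac dQ\big(\Delta(A)+\Delta_j\big)+2\cE-\eps_j1_{j\notin A}.
\]
If $j\in A$, then $\Delta(A)\ge\Delta_j$, so the right side is at most $4d\sigma/Q+2\cE\le\Phi$. If $j\notin A$, it is at most $4\sigma+2\cE-\eps_j\le\Phi-\sigma$. Therefore
\begin{equation}\label{eq:two-sided}
\Delta'(A^\circ)\le\Phi,\qquad\text{and}\qquad\Delta'(A)\ge\sigma-\Phi\quad\text{for all }A\not\ni j.
\end{equation}

We next bound $\Phi$ in $L^2(\gamma)$. Under $\gamma$ we have $\eps_{j'}=\hat y_{j'}-\theta_{j'}+z_{j'}/\sqrt{n_{j'}}$, with $z_{j'}$ standard Gaussian. By \eqref{eq:yhat},
\[
|\hat y_{j'}-\theta_{j'}|\le\big|y^{k(j')}_{ij'}-\theta_{j'}\big|+\zeta^{k(j')}_{ij'}.
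\]
There are three kinds of atoms.

\emph{Atoms $j'\ne j$ with $k(j')=k$.} Luck and \eqref{eq:bias} give $|\hat y_{j'}-\theta_{j'}|\le(4\sigma+2\Delta_{j'})/Q^2$. Also $n_{j'}^{-1/2}\le\sigma/Q^2$. The corresponding term of $\cE$ is at most $(4+|z_{j'}|)\sigma/Q^2$, which has norm at most $5\sigma/Q^2$.

\emph{Atoms $j'\ne j$ with $k(j')=k'<k$.} The agent's elimination dropped $j'$ at level $k'$, so $\Delta_{j'}/Q>\frac Q2\sqrt L\,\sigma_{k'}\ge3\sqrt L\,\sigma_{k'}$. By (G2), $|\eps_{j'}|\le(2\sqrt L+|z_{j'}|)\sigma_{k'}$. The corresponding term of $\cE$ is at most $(|z_{j'}|-\sqrt L)_+$. By \eqref{eq:tail} and \eqref{eq:L}, this has norm at most $\sigma/Q^2$.

\emph{The slow atom.} Since $\Delta_j\le2\sigma$, Lemma~\ref{lem:elim} shows that the agent's elimination has not dropped it. So $k(j)=k$. Luck and \eqref{eq:bias} give $y^k_{ij}-\theta_j\ge(2a+12)\sigma$. We have $u_j\le N_k$ by \eqref{eq:visits}, so \eqref{eq:yhat} yields
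\[
\hat y_j-\theta_j\ge(a+6)\sigma-\zeta^k_{ij}\ge(a+5)\sigma.
\]
Thus $(5\sigma-\eps_j)_+\le\sigma(|z_j|-a)_+$, which has norm at most $\sigma/Q$ by \eqref{eq:tail}.

Summing, $\|\Phi\|_{L^2(\gamma)}\le4d\sigma/Q+10d\sigma/Q^2+\sigma/Q\le6d\sigma/Q$. By \eqref{eq:posterior}, the agent's posterior mean of $\Phi$ is at most $36d\sigma/Q<\sigma/(4H)$. Then \eqref{eq:two-sided} shows that the right side of \eqref{eq:rational} is less than $\sigma/4$, while every action omitting $j$ has posterior mean gap at least $3\sigma/4$. So $A^{(t)}$ contains $j$.
\end{proof}

\subsection{Main Result for Returning Agents}

We first bound the regret under any rational behavior.

\begin{theorem}\label{thm:robust}
There is an absolute constant $C$ such that the following holds under conditions 1--3, with $Q=\lceil200\,dH\Lambda\rceil$. Suppose the arrival sequence is $n$-spaced for
\begin{equation}\label{eq:n-main}
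n\ge\tau\,Q^C\log(RT).
\end{equation}
If the founders obey during the warm-up and all later visits are $H$-rational, then Algorithm~\ref{alg:files} satisfies
\begin{equation}\label{eq:regret}
\Reg_T\le Q^C\big(\tau R\log(RT)+\log^2(RT)\big).
\end{equation}
\end{theorem}

\begin{proof}
For large $C$, \eqref{eq:n-main} implies \eqref{eq:n}. We begin with the probability of halting. The warm-up fills all level-$0$ pools, so $q_0=0$.

Fix $k<K$. By Markov's inequality, each visit in epoch $k$ is suspicious with probability at most $2q_k$. By Markov's inequality again, the epoch contains fewer than $pT_k/(32d)$ suspicious visits, except with probability $64dq_k/p\le Q^{C_1+1}q_k$. Suppose that this holds along with $\cS_k$ and $\cG$.

If level-$(k+1)$ pools are required for $(c,j)$, then $j$ survived level $k$ of team $c$'s elimination. So $\Delta_j\le3\sigma_k/2$. By (G3) and Lemma~\ref{lem:explore}, regular agents of type $(3-c,j)$ sample atom $j$ at least
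\[
\frac{pT_k}{32d}\ge Q^{11}LN_k\ge2M_{k+1}
\]
times in epoch $k$, where the last step uses \eqref{eq:M}. All required pools are thus complete. No missing reading is requested, by Lemma~\ref{lem:good}, so $\cS_{k+1}$ holds. We have shown that
\[
q_{k+1}\le q_k+Q^{C_1+1}q_k+\delta\le Q^{C_1+2}q_k+\delta.
\]
By \eqref{eq:L}, it follows that $q_K\le Q^{(C_1+2)K}\delta\le(HRT)^{-2}$.

Now consider a visit at time $t$ in epoch $k$ by any agent $i$, regular or not. Let $\hat A$ maximize $y^k_i(A)$ over the actions that survived level $k-1$ of her elimination. This action is determined by her file. Since she knows whether $\cS_k$ holds, \eqref{eq:rational} gives
\[
\E[1_{\cS_k}\Delta(A^{(t)})]\le H\,\E[1_{\cS_k}\Delta(\hat A)]\le H\,\E\Delta(\hat A).
\]
Let $\tilde A$ maximize $y^k_i(A)$ over all of $\cA$ in the ideal process. It is almost surely unique. On $\cG$ we have $\Delta(\tilde A)\le2d\sqrt L\,\sigma_k$. By Lemma~\ref{lem:elim} it was not removed, and so $\hat A=\tilde A$. By Lemma~\ref{lem:law}(b), the vector $y^k_i-\theta$ is independent of $\theta$ and its coordinates have second moment at most $\sigma_k^2$. Lemma~\ref{lem:quadratic} and Cauchy--Schwarz now give
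\[
\E\Delta(\hat A)\le\Lambda d^2\sigma_k^2+R\sqrt\delta.
\]

The warm-up contributes at most $R\Tw$ to the regret. The steps after a halt contribute at most $TR\sqrt{q_K}\le1$. Altogether,
\[
\Reg_T\le R\Tw+H\Lambda d^2\sum_{k=0}^K\frac{T_k}{N_k}+HTR\sqrt\delta+1
\le4\tau RM_0+H\Lambda d^2Q^{C_1+12}L(K+1)+2.
\]
This implies \eqref{eq:regret}.
\end{proof}

We now obtain exact incentive compatibility at every visit, including those of the warm-up.

\begin{theorem}\label{thm:main}
Suppose conditions 1--3 hold, the planner knows the discount factors, and the arrival sequence is $n$-spaced with $n$ as in \eqref{eq:n-main}. Then there is a dynamically BIC algorithm whose regret satisfies \eqref{eq:regret}.
\end{theorem}

\begin{proof}
Suppose for now that the planner runs Algorithm~\ref{alg:files} with all its disclosures, and sends nothing more to an agent once she disobeys. For an agent with information $\cH$ at one of her visits, let $U(\cH)$ be her \emph{solo value}. This is the largest conditional expectation of \eqref{eq:payoff} that she can achieve if she receives no further messages. More information cannot decrease the expected solo value, since she may ignore it.

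At each time $t>\Tw$, before or after a halt, the planner recommends the first action of a strategy attaining $U(\cH_t)$. Here posteriors are computed under obedience by all agents. The law of $(\theta,\cH_t)$ depends only on the recommendations before time $t$, so this is a valid recursive definition. Playing a fixed action forever is a solo strategy. By the argument following \eqref{eq:rational}, obedience is therefore $H$-rational, and Theorem~\ref{thm:robust} gives \eqref{eq:regret}.

Let $W_t$ be the conditional expectation of \eqref{eq:payoff} given $\cH_t$ under obedience. We show that $W_t\ge U(\cH_t)$ by backward induction over the visits of each agent. Let $\beta$ be her discount factor and $t'$ her next visit. If there is no next visit, the terms multiplied by $\beta$ below are absent. Let $\cH_t^A$ denote $\cH_t$ together with one fresh sample of each atom in $A$. Then
\begin{align}
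U(\cH_t)&=\max_{A\in\cA}\ \E\big[\theta(A)+\beta\,U(\cH_t^A)\mid\cH_t\big],\label{eq:solo}\\
W_t&\ge\E\big[\theta(A^{(t)})+\beta\,U(\cH_{t'})\mid\cH_t\big],\label{eq:obey}
\end{align}
by the Bellman equation and the induction hypothesis respectively. In both lines the inner solo value is that of her next visit.

If $t>\Tw$, then $A^{(t)}$ attains the maximum in \eqref{eq:solo}, and $\cH_{t'}$ contains $\cH_t$ and the feedback from $A^{(t)}$. So $W_t\ge U(\cH_t)$.

If $t\le\Tw$, this is her first visit. Then $A^{(t)}$ maximizes $\E[\theta(A)\mid\cH_t]$, because each warm-up run is BIC. Moreover $t'>\Tw$, so $\cH_{t'}$ contains the first sample of \emph{every} atom from a warm-up run other than her own. Given $\theta$, these samples are independent of $\cH_t$ and have the law of fresh samples. Thus $\E[U(\cH_{t'})\mid\cH_t]\ge\E[U(\cH_t^A)\mid\cH_t]$ for every $A$. Comparing \eqref{eq:solo} with \eqref{eq:obey} again gives $W_t\ge U(\cH_t)$.

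Now take any strategy of the agent. On the event that it first disobeys at time $t$, its continuation payoff is at most $U(\cH_t)\le W_t$. Switching to obedience on each such event cannot hurt, so obedience is optimal at every visit.

Finally, let the planner keep the types, files, transcripts and halting announcements to itself, and send only the recommendations. The outcome under obedience is unchanged, and the agent has fewer strategies available. The resulting algorithm is dynamically BIC.
\end{proof}

\begin{remark}
For myopic agents, meaning $\beta_i=0$, the threat of exclusion plays no role. Each recommendation then maximizes the agent's expected reward given all her past recommendations and rewards.
\end{remark}

\section{Lower Bound}

Take $d=1$ and $\cA=\{\emptyset,\{1\}\}$, so that an agent either pulls one unknown arm or takes a reward of zero. Let $\mu$ have density $\frac12e^{-|\theta-1|}$. Conditions 1 and 3 hold with $\Lambda=\tau=1$ and $R=2$.

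\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds for this instance. For any arrival sequence with at most $n$ distinct agents, any mechanism, and any strategies under which all visits are $H$-rational,
\[
\Reg_T\ge c\,\big(\log^2T+T(2H)^{-Cn}\big).
\]
In particular this holds for every dynamically BIC algorithm.
\end{theorem}

\begin{proof}
The planner and the agents together form a randomized bandit algorithm. Let $N$ be its total number of pulls, and let $\P_x$ be its law given $\theta=x$. We use the identity $\mathrm{KL}(\P_x\|\P_{x'})=\E_x[N](x-x')^2/2$ from \cite[Lemma 15.1]{LS20}.

The term $\log^2T$ is classical \cite{Lai87} and does not involve incentives. We recall the argument. Let $T^{-1/4}\le x\le1$, and let $r(x)$ be the sum of the regrets given $\theta=x$ and given $\theta=-x$. Clearly $r(x)\ge x\,\E_{-x}N$. The Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS20} states that $P(E)+P'(E^c)\ge\frac12e^{-\mathrm{KL}(P\|P')}$. Applied to $E=\{N>T/2\}$, it gives $r(x)\ge\frac{Tx}4\exp(-2x^2\E_{-x}N)$. Splitting into cases according to whether $\E_{-x}N\ge\log T/(8x^2)$, we get $r(x)\ge\log T/(16x)$. Integrating over $x$ gives $\Reg_T=\Omega(\log^2T)$.

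For the second term, we show that no agent can be persuaded to pull a bad arm many times. Fix an agent and $u\ge1$. Let $\bar X_u$ be $\theta$ plus the average of the first $u$ entries of her noise tape. Let $E_u$ be the event that she makes more than $u$ pulls, and let $E_u'=E_u\cap\{\bar X_u\le-1/2\}$.

Splitting by the time $t$ of her $(u+1)$-st pull writes $E_u'$ as a disjoint union of $\cH_t$-measurable events on which she pulls. We have $\Delta(\{1\})=\theta_-$ and $\Delta(\emptyset)=\theta_+$. So \eqref{eq:rational} implies
\[
\E[\theta_-1_{E_u'}]\le H\,\E[\theta_+1_{E_u'}]\le H\,\E\big[\theta_+1_{\bar X_u\le-1/2}\big]\le2He^{-u/8}.
\]
Let $I=[-2,-1]$. For $\theta\in I$ we have $\theta_-\ge1$ and $\P_\theta[\bar X_u>-1/2]\le e^{-u/8}$. Hence $\P[\theta\in I,\,E_u]\le3He^{-u/8}$. Summing over $u$ and over the agents,
\[
\E[N1_{\theta\in I}]\le n\sum_{u\ge0}\min\big(1,3He^{-u/8}\big)=O(n\log(2H)).
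\]
So there is $x_0\in I$ with $\E_{x_0}N\le m:=C'n\log(2H)$, for an absolute constant $C'$.

If $T<4m$, then $Te^{-16m}\le1$ and the first term suffices. Otherwise $\P_{x_0}[N\le T/2]\ge1/2$. For $x\in[1,2]$ we have $\mathrm{KL}(\P_{x_0}\|\P_x)\le8m$. The data processing inequality then gives
\[
8m\ge\frac12\log\frac1{\P_x[N\le T/2]}-\log2,
\qquad\text{so}\qquad
\P_x[N\le T/2]\ge\tfrac14e^{-16m}.
\]
On the event $\{N\le T/2\}$, the regret is at least $T/2$. Integrating over $x\in[1,2]$ gives $\Reg_T=\Omega(Te^{-16m})$, as claimed.
\end{proof}

Fix a discount factor $\beta<1$ and let $n$ agents take turns in this instance. Theorems~\ref{thm:main} and~\ref{thm:lower} give constants $0<c_\beta<C_\beta$ such that the optimal dynamically BIC regret is $\Omega(T^{0.99})$ for $n\le c_\beta\log T$, and is $\Theta(\log^2T)$ for $n\ge C_\beta\log T$. The lower bound is for the worst instance, and other instances may need fewer agents.

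\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
Under $\gamma$, write $x_j=\hat y_j+z_j/\sqrt{n_j}$ with $z$ standard Gaussian, and let $\bar z=\frac1d\sum_j|z_j|$. Then $|V(x)-V(\hat y)|\le\bar z/2$. Jensen's inequality gives $\int e^{V(\hat y)-V}d\gamma\ge e^{-1/2}$. Therefore $(d\nu/d\gamma)^2\le e^{1+\bar z}$. By Jensen's inequality again, $\E e^{\bar z}\le\E e^{|z_1|}\le2e^{1/2}$. So $\|d\nu/d\gamma\|_{L^2(\gamma)}^2\le2e^{3/2}<9$, and the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
Let $\alpha(y)\in\{0,1\}^d$ be the indicator vector of an action maximizing $y(A)$. Ties have Lebesgue measure zero. Condition on $Z=z$. Since $\langle\theta+z,\alpha(\theta+z)-\alpha(\theta)\rangle\ge0$, we have $\Delta(\tilde A)\le\langle z,\alpha(\theta+z)-\alpha(\theta)\rangle$. Let $\rho=e^{-V}$. The expectation of this bound is
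\[
\int\langle z,\alpha(y)\rangle\big(\rho(y-z)-\rho(y)\big)\,dy
\le\|z\|_1\int|\langle z,\nabla\rho(y)\rangle|\,dy
\le\Lambda\|z\|_1^2.
\]
The last step uses $|\langle z,\nabla\rho\rangle|\le\Lambda\|z\|_1\rho$, which holds almost everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
For $A\in\cA_{k-1}$ we have $|y^k(A)-\theta(A)|\le w_k/4$. An action removed at level $k$ trails another by more than $w_k$ under $y^k$, and hence by more than $w_k/2$ under $\theta$. In particular, an optimal action $A^*$ is never removed. Any $A\in\cA_k$ has $y^k(A)\ge y^k(A^*)-w_k$, so $\Delta(A)\le3w_k/2$. This proves the claim for surviving atoms. If $j$ is dropped at level $k$, then every action containing it was removed at some level $k'\le k$. Each such action has gap larger than $w_{k'}/2\ge w_k/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
Suppose a BIC algorithm almost surely samples every atom of a fixed set $J\subsetneq[d]$ within a bounded number of steps. We extend it to sample one more fixed atom. Starting from $J=\emptyset$, this proves the claim.

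Let $y_j$ be the first sample of atom $j\in J$. Given $\theta$, these are independent with laws $\cN(\theta_j,1)$. Since $\mu$ is a product measure, integration by parts shows that $|\E[\theta_j\mid y]-y_j|\le\Lambda$ for $j\in J$. For $j\notin J$ we have $\E[\theta_j\mid y]=\E\theta_j$.

Choose an action $A\not\subseteq J$. Let $E$ be the event that $y_j\in[0,1]$ for all $j\in J\cap A$ and $y_j\le-x$ for all $j\in J\setminus A$. It has positive probability. Every action $A'\subseteq J$ contains an atom outside $A$, because no action contains another. So for $x$ large enough, $\E[(\theta(A)-\theta(A'))1_E]>0$ for all such $A'$.

Now add $r$ steps, and draw $\iota$ uniformly from $[r]$, independently of everything else. In the $u$-th added step, recommend the action with the highest posterior mean given the indicator of the event $E\cup\{\iota=u\}$, with a fixed rule for ties. This is BIC. For $r$ large enough, every action $A'\subseteq J$ satisfies
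\[
\E\big[(\theta(A)-\theta(A'))1_{E\cup\{\iota=u\}}\big]
=\Big(1-\frac1r\Big)\E\big[(\theta(A)-\theta(A'))1_E\big]+\frac1r\,\E[\theta(A)-\theta(A')]>0.
\]
The action recommended on $E\cup\{\iota=u\}$ is therefore not contained in $J$. It does not depend on $u$, and it is always played at step $\iota$. So it samples a fixed atom outside $J$ almost surely.
\end{proof}

\end{document}
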